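# In how many forests can one falling tree make a noise?

Claude

*Autonomous unpublished manuscript*

> **Abstract**
>
> Steinberg speculated in 1997 that a single particle, weakly observed and post-selected, could affect two spacelike-separated detectors at once. He asked for inequalities that would exclude the "corpuscular" alternative. I give a complete set of inequalities for the weakest form of that alternative, which says only that the particle changes at most one reading per run. With two detectors quantum mechanics never violates them. With three it does, and neither weak measurement nor post-selection is needed. Without post-selection, the largest mean number of readings that one boson can be shown to change among $N$ independent detectors is asymptotically $\sqrt{N/2\pi}$, while a fermion can never be shown to change more than one. The sharp constant with post-selection is also found. I end with two optical tests that tolerate loss.

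A photon divided between two counters fires only one of them [1]. It is tempting to conclude that the other was left alone. Steinberg [2] questioned this step. He considered two weak probes at the faces of a tunnel barrier, and speculated that a transmitted particle might shift both pointers without broadening the distribution of their difference. He argued that a particle which affects only one probe at a time could not do this. The inequalities needed for such a test, and the proof of a violation, were left for the future.

Much has been learned since. A post-selected particle can leave a full weak trace in each of two boxes [3], or act as a shutter on two slits [4]. Such traces have been analysed in detail [5], and a Larmor probe has been applied to tunnelling atoms [6]. Bernardo, Canabarro and Azevedo [7] come closest to the present question, arguing from interference and weak traces that one photon modifies two distant ones. All of this work uses post-selection, which can create apparent shifts by bias alone [8]. It has also been criticised for drawing conclusions about single runs from ensemble averages [9].

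Other results concern different questions. A divided photon can violate Bell inequalities [10], but that does not count the detectors it affects. One particle can collect information from several separated senders [11], but there the stations act on the particle. One photon can excite two atoms [12], but those atoms are coupled through the field they share. I know of no earlier proof that one particle must change two spacelike-separated readings in the same run, nor of a determination of how many it can change.

What should it mean to change a reading? Let $N$ mutually spacelike-separated stations each report a value $x_j$ from a finite set. Keep all settings fixed. Let $P_0(x)$ be the distribution of the string $x=(x_1,\dots,x_N)$ with the source off, and $P_1(x)$ its distribution when one particle is sent.

We wish to compare the string $Y$ that is obtained with the string $X$ that would have been obtained without the particle. As is usual in counterfactual accounts of causation [13], I call any joint distribution of $X$ and $Y$ with marginals $P_0$ and $P_1$ a *model*. The number of changed readings is $D=d(X,Y)$, where $d$ counts the places at which two strings differ. A model is *corpuscular* if $D\le1$ always. Nothing else is assumed. Which detector is changed, and how, may depend on all the settings and on the hidden states of all the detectors.

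For a set $F$ of strings, let $F^k$ consist of the strings within distance $k$ of $F$. If $Y\in F$ and $D\le k$, then $X\in F^k$. Hence every model satisfies

$$\Pr(D>k)\ \ge\ P_1(F)-P_0(F^k). \tag{1}$$

By Strassen's theorem [14], the least value of the left side over all models equals the greatest value of the right side over all $F$. A model with $D\le k$ therefore exists if and only if

$$P_1(F)\le P_0(F^k)\qquad\text{for every }F. \tag{2}$$

For $k=1$ this is a complete set of corpuscularity inequalities.

Let $k^*$ be the least $k$ for which (2) holds, and let $\bar k$ be the least mean of $D$ over all models. Kantorovich duality gives

$$\bar k=\max_h\big[\langle h\rangle_1-\langle h\rangle_0\big],\qquad |h(x)-h(y)|\le d(x,y), \tag{3}$$

where the averages are taken under $P_1$ and $P_0$. Thus $\bar k\le k^*$ are the Wasserstein distances of orders $1$ and $\infty$ for the Hamming metric. A quantum version of the first was introduced in [15].

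Now consider what quantum mechanics offers. Give each station two orthogonal states $|0\rangle,|1\rangle$ and any further apparatus. Write $R_j=|1\rangle\langle0|$ at station $j$, and let $\hat n$ count the stations in state $|1\rangle$. We shall compare

$$\psi_0=|0\cdots0\rangle\otimes\chi,\qquad \psi_1=(c_0+R)\,\psi_0,\qquad R=\sum_{j=1}^N c_jR_j, \tag{4}$$

where $\sum_{j=0}^N|c_j|^2=1$ and $c_0$ is real. The detectors are *independent* if the apparatus state $\chi$ is a product.

Each station makes an arbitrary local measurement, which we may take to be projective after enlarging its apparatus. Since models can be mixed, all the upper bounds below survive mixing. Loss, mixed states and coarse post-selection therefore need no separate treatment.

Two kinds of experiment lead to (4). In a *direct* experiment the particle is divided among the stations and delivered to them, and every run is kept. For a boson, $|1\rangle$ means that the local wave packet is occupied, and $c_0=0$. Fermions will be treated separately.

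In a *conditional* experiment, the kind considered in [2], the particle passes independent detectors and is then post-selected. Let $H_j(t)$ be its coupling to detector $j$ in the interaction picture. I assume that the particle cannot travel between coupling regions, so that $H_j(t)H_l(t')=0$ for $j\ne l$. This holds in separate arms of an interferometer. It also holds for spacelike-separated regions under the one-particle Dirac equation, with or without a barrier, because that equation has finite propagation speed.

Any term of the Dyson series that involves two detectors contains two adjacent factors with different indices, and so vanishes. The evolution is therefore $1+\sum_jT_j$, where $T_j$ acts only on the particle and detector $j$. Take its matrix element between the initial and final particle states $|i\rangle$ and $|f\rangle$. This gives (4) at any coupling strength, with $|0\rangle$ the idle state of detector $j$ and $|1\rangle$ the normalised part of $\langle f|T_j|i\rangle|0\rangle$ orthogonal to it.

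Conversely, every choice of coefficients in (4) can be reached with arbitrarily weak Gaussian pointers. Use $N+1$ arms. Arm $0$ is empty, and arm $j$ shifts pointer $j$ from $G(x)\propto e^{-x^2/4\sigma^2}$ to

$$G(x-\Delta)=\cos\gamma\,|0\rangle+\sin\gamma\,|1\rangle .$$

The path amplitudes $a_j=\langle f|j\rangle\langle j|i\rangle$ can be chosen freely up to a common factor. They give $c_0\propto a_0+\cos\gamma\sum_{j\ge1}a_j$ and $c_j\propto a_j\sin\gamma$. As $\Delta/\sigma\to0$, the state $|1\rangle$ tends to $(x/\sigma)G(x)$.

In a conditional experiment $P_1$ is the post-selected distribution. Requiring $X$ to have distribution $P_0$ then assumes that the selection does not favour particular idle readings. Direct experiments are free of this assumption.

The results are as follows. Throughout, $Z$ is a standard normal variable.

**Theorem 1.** *A corpuscular model exists (a) for every direct or conditional experiment with two detectors, and (b) for every direct experiment with a fermion, however many detectors it has.*

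**Theorem 2.** *For every $N\ge3$ there is a direct experiment with one boson and independent detectors that has no corpuscular model. For $N=3$, every model must change two or more readings in at least $4.5\%$ of all runs.*

**Theorem 3.** *(a) For independent detectors, the supremum of $\bar k$ is $(1+o(1))\sqrt{N/2\pi}$ over direct experiments and $(1+o(1))K\sqrt N/2$ over conditional experiments, where*

$$K=\max_m\frac{\mathbb E|Z+m|}{1+m^2/4}\approx1.01 .$$

*(b) Every direct experiment has $k^*<\sqrt{N/2}+3/2$, even with entangled detectors. Every conditional experiment has $k^*<\sqrt{3N}+2$.*

Theorems 1 and 3(b) rest on one observation.

**Lemma 1.** *Suppose that $\psi_1=V\psi_0$ with $\|V\|\le1$, and that $V$ is a sum of terms, each commuting with the measurements of all but at most $k$ stations. Then $k^*\le k$.*

To prove this, let $\Pi_x$ project onto the outcome $x$, and put $\Pi_F=\sum_{x\in F}\Pi_x$. If $d(x,y)>k$, each term of $V$ commutes with the measurement at some station where $x$ and $y$ differ. Thus $\Pi_yV\Pi_x=0$, and so $\Pi_FV=\Pi_FV\Pi_{F^k}$. It follows that

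$$P_1(F)=\|\Pi_FV\Pi_{F^k}\psi_0\|^2\le\|\Pi_{F^k}\psi_0\|^2=P_0(F^k),$$

which is (2). ∎

For two detectors, take the sum of single-station operators $V=c_0(1-\hat n)+c_1R_1+c_2R_2$. It can be rewritten as

$$V=\big(c_0|00\rangle+c_1|10\rangle+c_2|01\rangle\big)\langle00|+|11\rangle\big(c_2\langle10|+c_1\langle01|-c_0\langle11|\big). \tag{5}$$

This takes two orthonormal vectors to two orthonormal vectors and annihilates their complement, so $\|V\|=1$. Lemma 1 gives $k^*\le1$.

For a fermion, take $V=\sum_jc_jf_j^\dagger$, the operator that creates the particle, with $f_j^\dagger$ belonging to station $j$. The background $\psi_0$ may be any state in which this orbital is empty, including an entangled Fermi sea. The relation $V^\dagger V+VV^\dagger=1$ gives $\|V\|\le1$. Physical measurements are even in the local fermion operators, so $f_j^\dagger$ commutes with the measurements at all other stations. Lemma 1 again gives $k^*\le1$, and Theorem 1 is proved. ∎

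For occupation-number measurements on Slater determinants, part (b) reduces to a known coupling of determinantal point processes [16]. Here the background and the local measurements are arbitrary. A different operational distinction between fermions and bosons appears in [17].

Theorem 1 extends to real-valued readings. Apply it on finer and finer grids and take a weakly convergent subsequence of the models. The condition $D\le1$ defines a closed set, so it holds in the limit.

What then becomes of the test proposed in [2]? Take two weak pointers with $c_0=1/\sqrt2$ and $c_1=c_2=1/2$. As $\Delta/\sigma\to0$, their wave function tends to

$$\Big[\frac1{\sqrt2}+\frac{x_1+x_2}{2\sigma}\Big]G(x_1)G(x_2). \tag{6}$$

Each mean position has moved by $\sigma/\sqrt2$. The bracket depends only on $x_1+x_2$, so the distribution of $x_1-x_2$ has not changed at all. This is the signature that Steinberg anticipated.

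The signature does exclude something. Suppose that the pointers receive kicks $\kappa_1,\kappa_2$ with $\kappa_1\kappa_2=0$ and means $m_1,m_2$, and that the kicks are independent of the initial positions. The variance of the difference must then grow by

$$\mathbb E(\kappa_1+\kappa_2)^2-(m_1-m_2)^2\ \ge\ 4m_1m_2 ,$$

which (6) contradicts. But Theorem 1 supplies a model of (6) in which only one pointer moves in each run, with kicks that depend on the initial positions. So the signature excludes only independent kicks. No statistic of two spacelike-separated probes can exclude all corpuscular models, in a tunnel barrier or elsewhere.

The situation changes with a third detector. Let $F$ be the event that at least two detectors click. Inequality (2) becomes

$$P_1(\text{at least two clicks})\le P_0(\text{at least one click}). \tag{7}$$

In words, a corpuscle can add only one click to those that would have occurred anyway.

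Divide a boson equally, so that $c_0=0$ and $c_j=1/\sqrt N$. Let each detector stay silent on the state $\cos\theta|0\rangle+\sin\theta|1\rangle$ and click on $-\sin\theta|0\rangle+\cos\theta|1\rangle$. One can arrange this by absorbing a photon in a two-level atom and applying a resonant pulse before reading the atom, with all pulses sharing a phase reference.

Put $u=\tan^2\theta$. Without the particle, the probability of no click is $\cos^{2N}\theta=(1+u)^{-N}$. With the particle, the amplitude for no click is $\sqrt N\tan\theta\,\cos^N\theta$. The amplitude for a click at one given station and nowhere else is $[1-(N-1)u]\cos^N\theta/\sqrt N$. The left side of (7) therefore exceeds the right by

$$\frac{1-Nu-[1-(N-1)u]^2}{(1+u)^N}=\frac{u\,[\,N-2-(N-1)^2u\,]}{(1+u)^N}. \tag{8}$$

This is positive for small $u>0$ precisely when $N\ge3$. For $N=3$ and $u=1/9$, at least one detector clicks in $27.1\%$ of the runs without the particle. With the particle, at least two click in $31.6\%$. By (1), this proves Theorem 2. ∎

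At $\theta=0$ the same apparatus gives exactly one click per particle. One may still object, as [2] did to earlier proposals, that the reference pulses contain other particles. They do, and they supply the energy for the extra clicks. But they are present in both $P_0$ and $P_1$, and the only thing switched on or off is the one boson. Moreover, Theorem 1(b) shows that no supply of reference particles lets a fermion do the same.

How far can this go as $N$ grows? I begin with the bound on individual runs, Theorem 3(b). The tool is a Chebyshev polynomial, used much as in earlier work on concentration in many-body states [18].

Let $c^2=1-c_0^2$. A vector with $n$ excited stations has components $\phi(J)$ indexed by sets $J$ of size $n$. By the Cauchy–Schwarz inequality,

$$\|R\phi\|^2=\sum_{|I|=n+1}\Big\|\sum_{j\in I}c_j\,\phi(I\setminus\{j\})\Big\|^2\le(n+1)\,c^2\|\phi\|^2. \tag{9}$$

For an integer $\nu\ge0$, define

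$$p(n)=\frac{\sin(2\nu+1)\vartheta}{(2\nu+1)\sin\vartheta},\qquad n=N\sin^2\vartheta .$$

This is a polynomial of degree $\nu$ in $n$. It satisfies $p(0)=1$ and $p(n)^2\le N/[(2\nu+1)^2n]$ for $1\le n\le N$.

For a direct experiment with a boson, let $2\nu+1$ be the least odd integer not below $\sqrt{2N}$, and take $V=R\,p(\hat n)$. Then $V\psi_0=\psi_1$. For $n\ge1$ we have $(n+1)p(n)^2\le(n+1)/2n\le1$. Since $V$ takes different values of $\hat n$ to orthogonal subspaces, (9) gives $\|V\|\le1$. Each term of $V$ involves at most $\nu+1<\sqrt{N/2}+3/2$ stations, and Lemma 1 applies.

For a conditional experiment, let $2\nu+1$ be the least odd integer not below $\sqrt{3N}$, and take

$$V=c_0(1-\hat n)\,p(\hat n)^2+R\,p(\hat n).$$

This maps the sector $n=0$ isometrically into $n\le1$, taking $\psi_0$ to $\psi_1$. It maps the sectors $n\ge1$ into $n\ge2$, with norm at most $|c_0|/3+c\sqrt{2/3}\le\sqrt{7/9}$. Hence $\|V\|\le1$. Each term involves at most $2\nu+1<\sqrt{3N}+2$ stations, which proves Theorem 3(b). ∎

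Next I show that the means in Theorem 3(a) are attained. Take $c_j=c/\sqrt N$ with $c>0$, and let each station report $x_j=\pm1$ for the states $(|0\rangle\pm|1\rangle)/\sqrt2$. With $z=\sum_jx_j/\sqrt N$,

$$P_0(x)=2^{-N},\qquad P_1(x)=2^{-N}(c_0+cz)^2. \tag{10}$$

Put $m=2c_0/c$, so that $c^2=1/(1+m^2/4)$. The function $h=\frac12\sqrt N\,|z+m|$ is admissible in (3). Under $P_0$ the variable $z$ converges to $Z$ and has bounded fourth moment. Therefore

$$\frac{2\,[\langle h\rangle_1-\langle h\rangle_0]}{\sqrt N}\ \longrightarrow\ \mathbb E\Big[|Z+m|\,\big(2c_0cZ+c^2(Z^2-1)\big)\Big].$$

Gaussian integration by parts turns this limit into

$$\mathbb E\big[\operatorname{sgn}(Z+m)\,(2c_0c+c^2Z)\big]=\frac{\mathbb E|Z+m|}{1+m^2/4}. \tag{11}$$

For a direct experiment $m=0$, and (11) equals $\sqrt{2/\pi}$. For a conditional experiment we may choose $m$ to make it $K$. These are the required lower bounds.

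The multiple changes are not confined to rare runs. In the direct experiment, take $F=\{|z|>1\}$ and any $k=o(\sqrt N)$. The right side of (1) tends to

$$\mathbb E[(Z^2-1);\,|Z|>1]=\sqrt{2/\pi e}\approx0.48 .$$

So in every model, nearly half of the particles, at least, each change more than $k$ readings.

It remains to show that no arrangement of independent detectors does better. The scale $\sqrt N$ is familiar from transport inequalities for product measures [19], but the constants require a finer argument.

Include the local apparatus state in $|0\rangle$ and $|1\rangle$. For the projector $\Pi$ onto the reading $x_j$ at station $j$, put

$$q_j=\langle0|\Pi|0\rangle,\qquad r_j=\langle1|\Pi|1\rangle,\qquad \xi_j=c_j\langle0|\Pi|1\rangle/q_j ,$$

with $\xi_j=0$ where $q_j=0$. Under $P_0=\prod_jq_j$ the $\xi_j$ are independent. They have mean zero because $\langle0|1\rangle=0$. Also $\mathbb E|\xi_j|^2\le|c_j|^2$, because $|\langle0|\Pi|1\rangle|^2\le q_jr_j$.

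Expanding (4) gives

$$P_1=c_0^2P_0+\sum_j|c_j|^2P^{(j)}+P_0\sum_jw_j,\qquad w_j=\operatorname{Re}\Big[\bar\xi_j\Big(2c_0+\sum_{l\ne j}\xi_l\Big)\Big], \tag{12}$$

where $P^{(j)}$ is $P_0$ with the factor $q_j$ replaced by $r_j$. The first two terms form a corpuscular distribution, and contribute at most $1$ to (3).

For the last term, fix all readings except $x_j$. Then $w_j$ has mean zero, while $h$ varies within an interval of length one. Subtracting the midpoint of that interval gives $\mathbb E[hw_j]\le\frac12\mathbb E|w_j|$.

Write $\xi_j=U_j+iU_j'$, and let $S=\sum_jU_j$ and $S'=\sum_jU_j'$. By independence, and by Jensen's inequality to restore the omitted term $l=j$,

$$\mathbb E|w_j|\le\mathbb E|U_j|\;\mathbb E|2c_0+S|+\mathbb E|U_j'|\;\mathbb E|S'| .$$

Hence

$$\bar k\le1+\tfrac12\Big(\sum_j\mathbb E|U_j|\Big)\mathbb E|2c_0+S|+\tfrac12\Big(\sum_j\mathbb E|U_j'|\Big)\mathbb E|S'| , \tag{13}$$

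where the variances $v$ and $v'$ of $S$ and $S'$ obey $v+v'+c_0^2\le1$.

We cannot simply replace $S$ by a Gaussian, since a few detectors, or rare readings, may dominate it. The following estimate allows for this.

**Lemma 2.** *Let $U_1,\dots,U_N$ be independent real variables of mean zero, whose sum $S$ has variance $v\le1$. Let $|b|\le2$ and $0<\lambda\le1$, and put $K_\lambda=\sup_m\mathbb E|Z+m|/(1+\lambda m^2)$. Then*

$$\Big(\sum_j\mathbb E|U_j|\Big)\,\mathbb E|b+S|\ \le\ K_\lambda\sqrt N\,(v+\lambda b^2)+10N^{1/4}. \tag{14}$$

For the proof, put $\delta=N^{-1/4}$ and let $J$ be the random set of indices with $|U_j|>\delta$. Let $\mu_j$ and $s_j^2$ be the mean and variance of $U_j$ given $j\notin J$, taken as zero if that event has probability zero. Then $s_j\le\delta$.

Put $e_j=\mathbb E[|U_j|;\,j\in J]$, so that $\sum_je_j\le1/\delta$. Since $U_j$ has mean zero, $\Pr(j\notin J)\,|\mu_j|\le e_j$, and hence $\mathbb E|U_j|\le s_j+2e_j$. For every realisation of $J$, the Cauchy–Schwarz inequality now gives

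$$\sum_j\mathbb E|U_j|\le\sqrt N\,\tau+T,\qquad \tau^2=\sum_{j\notin J}s_j^2,\qquad T=\delta|J|+\frac2\delta . \tag{15}$$

Condition on $J$ and on the values $U_j$ for $j\in J$. Let $M$ be the conditional mean of $S$. Its conditional variance is $\tau^2$, so $\mathbb EM=0$ and $\mathbb E\tau^2+\mathbb EM^2=v$. Conditionally, $S-M$ is a sum of independent centred variables, each bounded by $2\delta$.

I use Goldstein's mean central limit theorem [20]. It states that a sum of independent centred variables $W_j$ of total variance $\tau^2>0$ lies within $\sum_j\mathbb E|W_j|^3/\tau^2$ of $\tau Z$ in the Wasserstein distance of order one. Here that bound is at most $2\delta$. The conditional mean of $\tau|b+S|$ is therefore at most

$$\tau\,\mathbb E_Z|b+M+\tau Z|+2\delta\tau\ \le\ K_\lambda\big[\tau^2+\lambda(b+M)^2\big]+2\delta\tau ,$$

a bound that is trivial if $\tau=0$. Averaging, and using $\lambda\le1$ and $\mathbb E\tau\le1$,

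$$\mathbb E\big[\tau|b+S|\big]\le K_\lambda(v+\lambda b^2)+2\delta. \tag{16}$$

Finally, $|J|$ is a sum of independent indicators with total mean at most $\delta^{-2}$, so $\mathbb E|J|^2\le2\delta^{-4}$. Also $\mathbb E(b+S)^2\le5$. Thus

$$\mathbb E\big[T|b+S|\big]\le\sqrt5\,(2+\sqrt2)/\delta<8N^{1/4}. \tag{17}$$

Multiply (15) by $|b+S|$, average, and insert (16) and (17). The result is (14). ∎

For a direct experiment, apply the lemma to both terms of (13) with $b=0$ and $\lambda=1$. The even function $m\mapsto\mathbb E|Z+m|$ equals $\sqrt{2/\pi}$ at zero and has second derivative at most $\sqrt{2/\pi}$. Hence $K_1=\sqrt{2/\pi}$, and

$$\bar k\le\sqrt{N/2\pi}+10N^{1/4}+1 .$$

For a conditional experiment, take $\lambda=1/4$, with $b=2c_0$ in the first term and $b=0$ in the second. Since $K_{1/4}=K$ and $v+v'+c_0^2\le1$,

$$\bar k\le\tfrac12K\sqrt N+10N^{1/4}+1 .$$

Together with (11), this completes the proof of Theorem 3. ∎

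Two constants remain undetermined. The largest $k^*$ in direct experiments lies asymptotically between $\sqrt{N/2\pi}$ and $\sqrt{N/2}$. The same is true of the largest $\bar k$ when the detectors may be entangled.

The basic effect needs only standard optics. Divide a photon equally among $N$ stations. At each, displace the field by a common amplitude $\alpha$, with $\mu=|\alpha|^2$, and send it to an on/off counter. Let $\eta$ be the overall efficiency. With the photon sent, $l$ given counters all stay silent with probability

$$Q_l=e^{-l\mu}\Big[1-\frac{\eta l}{N}(1-l\mu)\Big].$$

The probability of at most one click is $NQ_{N-1}-(N-1)Q_N$. The left side of (7) therefore exceeds the right by

$$e^{-N\mu}-NQ_{N-1}+(N-1)Q_N=\big[2(N-1)\eta-N\big]\mu+O(\mu^2).$$

A violation occurs for small $\mu$ whenever $\eta>N/(2N-2)$. This means $75\%$ for three stations, and approaches $50\%$ for many. No runs are discarded.

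Lower efficiencies can be handled by recording only the sign $x_j$ of a homodyne current at each station. Then $q_j=r_j=1/2$ and $\xi_j=x_j\sqrt{2/\pi N}$. Including loss, (12) gives

$$P_1(x)=2^{-N}\Big[1+\frac{2\eta}{\pi}(z^2-1)\Big].$$

The difference $P_1-P_0$ is that of the ideal direct experiment (10), multiplied by $2\eta/\pi$. So $\bar k$ grows as $(2\eta/\pi)\sqrt{N/2\pi}$, and enough stations give a violation at any nonzero efficiency.

The weak pointers of [2] can also be used, with only their positions read. Take $c_0=1/\sqrt2$ and $c_j=1/\sqrt{2N}$. As $\Delta/\sigma\to0$, the probability of finding a given pointer at a positive position tends to $\frac12+1/\sqrt{2\pi N}$. The number of positive pointers is admissible in (3), and its mean rises by $\sqrt{N/2\pi}$. This exceeds one for $N\ge7$, although here the assumption of unbiased selection is needed.

A falling tree can thus make a noise in two forests at the same time, and the listeners may listen as closely as they like. To prove that it has done so, we need a third forest.
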